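# PRE-LIE ALGEBRAS AND ROOTED TREES OVER THE SPHERE SPECTRUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton and Livernet proved that the pre-Lie operad is the operad of rooted trees and that it is Koszul, with dual Perm. Together, these results compute the cohomology of the bar construction of Perm. We determine this bar construction itself, as a cooperad of pointed spaces and up to equivariant homotopy. It follows that both theorems hold over the sphere spectrum. We also construct a Koszul resolution of every topological Perm-algebra.

## Introduction

Chapoton and Livernet [C-L] identified the operad $\mathcal{PL}$ of pre-Lie algebras with the operad $\mathcal{RT}$ of rooted trees, and proved its Koszulness in characteristic zero. Chapoton and Vallette [C-V] obtained Koszulness over $\mathbb Z$ from the posets of pointed partitions. González D'León, Hallam and Quiceno [G-H-Q] then found EL-labellings of these posets, and Delcroix-Oger and Dupont [D-D] studied the operad formed by their cohomology. These results concern homology, or homotopy types with the group action forgotten.

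The work of Salvatore and Ching [Ch1], [Ch2] provides a finer Koszul duality, for operads in spaces and spectra. There the dual of the commutative operad is the spectral Lie operad, whose equivariant structure is intricate [A-B]. The dual of the little discs operad was found by Ching and Salvatore [Ch-S]. We compute the dual of Perm. The formula of [C-L] defines an operad of spectra $\mathcal{RT}_{\mathbb S}$, with one copy of the sphere spectrum for each rooted tree. Our main result (theorem 2.8) is an equivalence of operads
$$K(\mathrm{Perm})\simeq s^{-1}\mathcal{RT}_{\mathbb S},$$
where $K$ is the Koszul dual and $s^{-1}$ the operadic desuspension. It comes from an equivalence of pointed spaces, which remains one on the fixed points of every subgroup of the symmetric group. The two theorems of [C-L] are not used in the proof, and they follow over $\mathbb Z$ by taking cohomology.

The first section determines the equivariant homotopy type of the bar construction. On the way we obtain the homotopy equivalence between Pitman's posets of forests [P] and the posets of pointed partitions which was suggested in [C-V]. The second section deals with the operad structure. In the third section we prove Koszulness in a form which involves neither linearization nor stabilization. The idea of attaching a sphere of partitions to a tree is borrowed from the homology of partition posets (see [G-W] and the references therein), and the use of edge lengths goes back to [B-V].

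## 1. A description of the bar construction of Perm

We prove in theorem 1.7 that the bar construction of Perm is equivariantly a wedge of spheres indexed by rooted trees.

Throughout, $I$ is a non-empty finite set and $\mathfrak S_I$ is its symmetric group. Spaces are $k$-spaces. A *$G$-equivalence* is a $G$-map which has a homotopy inverse, the inverse and the homotopies being equivariant. It therefore induces homotopy equivalences on fixed points and on orbit spaces. We apply this terminology to a poset $Q$ through its geometric realization $|Q|$.

**1.1. Pointed partitions.** The set operad Perm is given by $\mathrm{Perm}(I)=I$. Its algebras are the semigroups satisfying $abc=acb$.

A *pointed partition* of $I$ is a partition with a chosen element in each block. We regard it as the idempotent map $f:I\to I$ sending each block to its chosen element. Pointed partitions form a poset $\Pi(I)$, in which $f\le g$ means $gf=g=fg$. In words, the blocks of $f$ lie in blocks of $g$, and $\mathrm{Im}\,g\subset\mathrm{Im}\,f$. The least element is the identity, and the maximal elements are the constant maps.

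**1.2. Rooted forests.** We identify a rooted forest on the vertex set $I$ with its set of edges $i\to j$, directed towards the roots. Let $\mathcal F(I)$ be the poset of these forests under inclusion. Sending each vertex to the root of its tree defines an equivariant order-preserving map
$$\rho:\mathcal F(I)\to\Pi(I).$$
One has $\rho(F)\le g$ exactly when each edge of $F$ lies in a block of $g$ and each element of $\mathrm{Im}\,g$ is a root of $F$. These forests form a simplicial complex $C_g$. Complexes of this kind were studied by Kozlov [K].

**1.3. Lemma.** *If $g\ne\mathrm{id}$, then $C_g$ is contractible, equivariantly for the stabilizer of $g$.*

*Proof.* Call an edge *direct* if it has the form $i\to g(i)$. Let $C^k$ be the subcomplex of forests with at most $k$ edges that are not direct. Then $C^0$ is a non-empty simplex, which contracts to its barycentre.

Let $F\in C_g$ have $k\ge1$ edges, none of them direct. Let $R(F)$ be the set of edges $i\to g(i)$, where $i$ is a root of $F$ outside $\mathrm{Im}\,g$. An edge ending in $\mathrm{Im}\,g$ is direct, so the root of any non-trivial tree of $F$ lies outside $\mathrm{Im}\,g$. Hence $R(F)\neq\emptyset$.

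The forests of $C_g$ whose non-direct edges are those of $F$ are the unions of $F$ with a subset of $R(F)$. Thus $C^k$ is obtained from $C^{k-1}$ by attaching, for each such $F$, the simplex $F\sqcup R(F)$ along the locus where some barycentric coordinate indexed by $F$ vanishes.

On this simplex, let $\mu$ be the least coordinate indexed by $F$. At time $s\in[0,1]$, subtract $s\mu$ from each coordinate indexed by $F$, and add $sk\mu/|R(F)|$ to each coordinate indexed by $R(F)$. This is an equivariant strong deformation retraction of $C^k$ onto $C^{k-1}$. ∎

**1.4. Proposition.** *Let $Q$ be a lower order ideal of $\Pi(I)\setminus\{\mathrm{id}\}$, invariant under a subgroup $G\subset\mathfrak S_I$. Then $\rho:\rho^{-1}(Q)\to Q$ is a $G$-equivalence.*

*Proof.* We use the equivariant fibre theorem [T-W]: a map of $G$-posets $\rho:Q'\to Q$ is a $G$-equivalence if each $\rho^{-1}(Q_{\le g})$ is contractible, equivariantly for the stabilizer of $g$. Here $\rho^{-1}(Q_{\le g})$ is the poset of non-empty faces of $C_g$, so lemma 1.3 applies. ∎

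The case $Q=\Pi(I)\setminus\{\mathrm{id}\}$ is the equivalence suggested in the introduction of [C-V].

**1.5. The bar construction.** We view a point of $|\Pi(I)|$ as a non-decreasing right-continuous path $(f_s)_{0\le s<1}$ in $\Pi(I)$. The barycentric coordinate of $f$ is the time spent at $f$. Let $B(I)$ be the pointed space obtained by collapsing the paths which do not start at the identity or do not end at a constant map. For $|I|=1$, set $B(I)=S^0$.

This is the bar construction of Perm. To compare it with [Ch2, §2], consider a path which is not collapsed. The sets $J$ with $|J|\ge2$ which occur as blocks are the internal vertices of a tree with leaves $I$. Each $J$ is a block during an interval $[b_J,d_J)$. Give the edge below $J$ the length $1-b_J/d_J$, and decorate $J$ by the input containing its chosen element. This gives the decorated metric trees of [Ch2]. The path is recovered recursively from the lengths, starting with $d_I=1$.

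**1.6. The cube of a tree.** Let $\mathrm{RT}(I)$ be the set of rooted trees with vertex set $I$, and let $E(T)$ be the set of edges of a tree $T$. Define
$$\varphi_T:[0,1]^{E(T)}\to|\Pi(I)|,\qquad \varphi_T(t)_s=\rho(\{e\in E(T):t_e\le s\}).$$
This is the realization of $\rho$ on the Boolean lattice of subforests of $T$. The boundary of the cube goes to the base point of $B(I)$. We denote by $S^{E(T)}$ the cube modulo its boundary.

**1.7. Theorem.** *The maps $\varphi_T$ define an $\mathfrak S_I$-equivalence*
$$\varphi:\bigvee_{T\in\mathrm{RT}(I)}S^{E(T)}\longrightarrow B(I).$$

*Proof.* We may assume $|I|\ge2$. Let $\Pi_0$ be $\Pi=\Pi(I)$ without the identity, and let $\Pi_1$ be $\Pi$ without the constant maps. Let $\mathcal F_0$ and $\mathcal F_1$ be their preimages in $\mathcal F=\mathcal F(I)$.

The map $\rho$ is an $\mathfrak S_I$-equivalence over $\Pi$ and over $\Pi_1$, since the posets involved have least elements. It is one over $\Pi_0$ and over $\Pi_0\cap\Pi_1$ by proposition 1.4. By the gluing lemma for equivariant CW-complexes, it induces an $\mathfrak S_I$-equivalence
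$$|\mathcal F|\big/\big(|\mathcal F_0|\cup|\mathcal F_1|\big)\longrightarrow|\Pi|\big/\big(|\Pi_0|\cup|\Pi_1|\big)=B(I).$$
The simplices which survive on the left are the chains going from the empty forest to a tree $T$. For a given $T$, they fill the interior of $[0,1]^{E(T)}$. So this map is $\varphi$. ∎

The commutative operad has no such description. In arity 3, the homology of its bar construction is the two-dimensional irreducible representation, which has no basis permuted up to sign.

We give two consequences which depend on the equivariance.

**1.8. Corollary.** *For every subgroup $G\subset\mathfrak S_I$, the intervals of the fixed poset $\Pi(I)^G$ are homotopy Cohen–Macaulay. More precisely, let $f<g$ in $\Pi(I)^G$, and let $m$ be the number of orbits in $\mathrm{Im}\,f\setminus\mathrm{Im}\,g$. Then $[f,g]^G$ is graded of rank $m$. Its proper part is homotopy equivalent to a wedge of $(m-2)$-spheres, one for each invariant forest $F$ on $\mathrm{Im}\,f$ with $\rho(F)=g|_{\mathrm{Im}\,f}$.*

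*Proof.* Restricting maps to $\mathrm{Im}\,f$, we may assume $f=\mathrm{id}$. The invariant forests in $C_g$ form a simplicial complex whose vertices are orbits of edges. It is contractible by lemma 1.3.

An edge is determined by its source. So a face $F$ has at most $m$ vertices, with equality exactly when $\rho(F)=g$. By proposition 1.4, the proper part of $[f,g]^G$ is equivalent to the $(m-2)$-skeleton of this contractible complex, which is the stated wedge. In particular $g$ covers $f$ exactly when $m=1$, and this gives the grading. ∎

**1.9. Corollary.** *Let $p$ be a prime. The integral homology of $B(I)/\mathfrak S_I$ has $p$-torsion if and only if $|I|\ge3p+1$.*

*Proof.* This space is equivalent to the wedge of the spaces $X(T)=S^{E(T)}/\mathrm{Aut}(T)$ over unlabelled trees. If the distinct branches at the root of $T$ are $T_j$, with multiplicities $m_j$, then
$$X(T)=\bigwedge_j(\Sigma X(T_j))^{\wedge m_j}/\mathfrak S_{m_j}.$$
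When $T_j$ has one or two vertices, its factor is a sphere or is contractible. Indeed $\mathbb R^m/\mathfrak S_m$ is a closed half-space for $m\ge2$, and $\mathbb C^m/\mathfrak S_m\cong\mathbb C^m$.

If $|I|\le3p$, all other branches have $m_j<p$. The transfer and the Künneth formula then exclude $p$-torsion, by induction.

If $|I|\ge3p+1$, graft $p$ linear trees with three vertices on the top vertex of a linear tree. Then $X(T)$ is an iterated suspension of $(S^3)^{\wedge p}/\mathfrak S_p$. The latter has $p$-torsion in degree $2p+1$, by Nakaoka's computation [N]. ∎

## 2. The pre-Lie operad over the sphere spectrum

We now make the equivalence of theorem 1.7 compatible with the cooperad structures, up to explicit coherent homotopies. Spectra and their operads are taken as in [Ch2], and $\mathbb S$ is the sphere spectrum.

**2.1. Cooperads.** For $J\subset I$, let $I/J$ be the set obtained by collapsing $J$ to one element. A cooperad of pointed spaces $\mathcal C$ has $\mathcal C(I)=S^0$ for $|I|=1$, and natural coassociative maps
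$$\Delta_J:\mathcal C(I)\to\mathcal C(I/J)\wedge\mathcal C(J),\qquad 1<|J|<|I|.$$
Its dual $D\mathcal C(I)=\mathrm{Map}(\mathcal C(I),\mathbb S)$ is an operad of spectra.

**2.2. Examples.** *The bar construction.* If $J$ never occurs as a block of the path $(f_s)$, then $\Delta_J$ sends this path to the base point. Otherwise it sends it to the pair formed by the induced path on $I/J$ and the path $s\mapsto f_{sd_J}|_J$. In terms of 1.5, this cuts the edge below $J$ and keeps all lengths, as in [Ch2]. The Koszul dual of Perm is the operad $K(\mathrm{Perm})=DB$.

*Rooted trees.* Let $\mathrm{RT}_+(I)$ be $\mathrm{RT}(I)$ with a base point added. If $J$ is connected in $T$, set $\Delta_J(T)=(T/J,\,T|J)$, the contracted tree and the induced tree. Otherwise $\Delta_J(T)$ is the base point. We put $\mathcal{RT}_{\mathbb S}=D(\mathrm{RT}_+)$. In $\pi_0\mathcal{RT}_{\mathbb S}$, the composite of $T'$ and $T''$ is the sum of the trees $T$ with $\Delta_J(T)=(T',T'')$. So $\pi_0\mathcal{RT}_{\mathbb S}$ is the operad $\mathcal{RT}$ of [C-L].

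*Spheres* [A-K]. Let $Y(I)$ be the open simplex of vectors $y\in(0,\infty)^I$ up to scaling, and write $y(A)=\sum_{i\in A}y_i$. Let $y/J$ be obtained from $y$ by giving the collapsed element the weight $y(J)$. The maps $y\mapsto(y/J,\,y|J)$ are homeomorphisms $Y(I)\to Y(I/J)\times Y(J)$. They make the one-point compactifications $\mathrm{Sph}(I)=Y(I)^+$ into a cooperad.

The desuspension of an operad of spectra is $s^{-1}\mathcal O(I)=\mathrm{Map}(\mathrm{Sph}(I),\mathcal O(I))$. In particular,
$$s^{-1}\mathcal{RT}_{\mathbb S}=D(\mathrm{RT}_+\wedge\mathrm{Sph}).$$

**Notation.** Define $\psi_T:(\mathbb R^{E(T)})^+\to B(I)$ by $\psi_T(u)=\varphi_T(t)$, where $t_e=\min(1,\exp(-u_e))$. It differs from the base point exactly when all the $u_e$ are positive.

For $A\subset I$ connected in $T$, let $E(A)$ be the set of edges with both ends in $A$, and $\partial A$ the set of edges with exactly one end in $A$. Put
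$$h_A(u)=\max_{e\in\partial A}u_e\quad(A\ne I),\qquad h_I(u)=0.$$
For $J$ connected, $E(T)=E(T/J)\sqcup E(J)$. Define a homeomorphism $c_J(u)=(u',u'')$ of $\mathbb R^{E(T)}$ by
$$u'_e=u_e\quad(e\notin E(J)),\qquad u''_e=u_e-h_J(u)\quad(e\in E(J)).$$
Let $U_J$ be the set of those $u$ for which all coordinates of $u'$ and $u''$ are positive.

**2.3. Lemma.** *If $J$ is not connected in $T$, then $\Delta_J\psi_T$ is constant at the base point. Otherwise*
$$\Delta_J\psi_T(u)=\psi_{T/J}(u')\wedge\psi_{T|J}(u''),$$
*and both sides are the base point outside $U_J$.*

*Proof.* Let $t$ lie in the open cube. The set $J$ is a block of $\varphi_T(t)_s$ exactly when it is connected in $T$ and
$$\max_{e\in E(J)}t_e\le s<\min_{e\in\partial J}t_e.$$
For connected $J$, such an $s$ exists exactly when $u\in U_J$, and then $d_J=\exp(-h_J(u))$. The two paths defining $\Delta_J$ have coordinates $(t_e)_{e\notin E(J)}$ and $(t_e/d_J)_{e\in E(J)}$. ∎

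**2.4. Homotopy morphisms.** A *nesting* of $I$ is a set $N$ of subsets $J$, with $1<|J|<|I|$, which are pairwise nested or disjoint. It encodes a tree with leaves $I$ and internal edges $N$. Let $\mathcal C(N)$ be the smash product of the terms of $\mathcal C$ over the vertices of this tree, and let $\Delta_N:\mathcal C(I)\to\mathcal C(N)$ be the iterated decomposition.

For $J\in N$, the members not contained in $J$ give a nesting $N/J$ of $I/J$. Those properly contained in $J$ give a nesting $N|J$ of $J$. One has $\mathcal C(N)=\mathcal C(N/J)\wedge\mathcal C(N|J)$.

A *homotopy morphism* from $\mathcal C$ to $\mathcal C'$ is a family of pointed maps
$$\Phi_N^\lambda:\mathcal C(I)\to\mathcal C'(N),\qquad\lambda\in[0,1]^N,$$
depending continuously on $\lambda$, natural for bijections and equal to the identity for $|I|=1$, such that
$$\Phi_N^\lambda=\Delta_J\,\Phi_{N\setminus\{J\}}^\lambda\quad\text{if }\lambda_J=0,\tag{H0}$$
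$$\Phi_N^\lambda=(\Phi_{N/J}^\lambda\wedge\Phi_{N|J}^\lambda)\,\Delta_J\quad\text{if }\lambda_J=1.\tag{H1}$$
On the right-hand sides, $\lambda$ stands for its restrictions.

Recall the Boardman–Vogt construction [Ch2, §1]. The spectrum $W\mathcal O(I)$ is glued from the pieces $[0,1]^N_+\wedge\mathcal O(N)$ by composing along the edges of length 0. The composition of $W\mathcal O$ creates an edge of length 1. The operad morphism $W\mathcal O\to\mathcal O$ is a homotopy equivalence in each arity, with inverse the inclusion of the piece $N=\emptyset$.

Given a homotopy morphism, the duals of the $\Phi_N^\lambda$ glue by (H0) to maps $WD\mathcal C'(I)\to D\mathcal C(I)$. By (H1) these form a morphism of operads. It is a weak equivalence if the maps $\Phi_\emptyset$ are homotopy equivalences.

**2.5. Two families of coordinates.** Fix a tree $T$ and a nesting $N$ whose members are all connected in $T$. Let $M\subset N$, and let $e$ be an edge $i\to j$ of $T$.

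Among the singletons and the members of $M$, let $A^+$ be the largest set containing $i$ but not $j$, and $A^-$ the largest containing $j$ but not $i$. Let $A^0$ be the smallest member of $M\cup\{I\}$ containing both. Define
$$\alpha_M(y)_e=\log\frac{y(A^+)}{y(A^-)},\qquad\beta_M(u)_e=u_e-h_{A^0}(u).$$
These maps describe the decomposition along $M$ in $\mathrm{Sph}$ and in $B$ respectively. We interpolate them with the weights
$$w_\lambda(M)=\prod_{J\in M}\lambda_J\prod_{J\in N\setminus M}(1-\lambda_J),$$
whose sum is 1, by setting
$$\alpha_N^\lambda=\sum_{M\subset N}w_\lambda(M)\,\alpha_M,\qquad\beta_N^\lambda=\sum_{M\subset N}w_\lambda(M)\,\beta_M.$$

**2.6. Lemma.** *The maps $\alpha_N^\lambda:Y(I)\to\mathbb R^{E(T)}$ and $\beta_N^\lambda:\mathbb R^{E(T)}\to\mathbb R^{E(T)}$ are homeomorphisms. Their inverses are jointly continuous in $\lambda$ and the argument.*

*Proof.* Let the *level* $\ell(e)$ of an edge be the number of members of $N$ containing both its ends. We claim that
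$$A\in N,\quad e\in E(A),\quad e'\in\partial A\quad\Longrightarrow\quad\ell(e')<\ell(e).\tag{1}$$
Indeed, a member containing both ends of $e'$ meets $A$ without being contained in it, so it contains $A$. Moreover $A$ itself counts for $e$ and not for $e'$.

By (1), the difference $\beta_N^\lambda(u)_e-u_e$ is a continuous function of $\lambda$ and of the coordinates of level less than $\ell(e)$. So $\beta_N^\lambda$ is inverted continuously, by increasing induction on the level.

Since $T$ is a tree, $x=\alpha_\emptyset(y)$ is a system of coordinates identifying $Y(I)$ with $\mathbb R^{E(T)}$. We have
$$\alpha_M(y)_e-x_e=\log\frac{y(A^+)}{y_i}-\log\frac{y(A^-)}{y_j}.$$
As $A^+$ and $A^-$ are connected, this depends only on the coordinates of $x$ in $E(A^+)\cup E(A^-)$. These have level greater than $\ell(e)$, by (1). So $\alpha_N^\lambda$ is inverted continuously, by decreasing induction on the level. ∎

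**2.7. Lemma.** *Let $J\in N$. If $\lambda_J=0$, then $\alpha_N^\lambda=\alpha_{N\setminus\{J\}}^\lambda$ and $\beta_N^\lambda=\beta_{N\setminus\{J\}}^\lambda$. If $\lambda_J=1$, then*
$$\alpha_N^\lambda(y)=\big(\alpha_{N/J}^\lambda(y/J),\ \alpha_{N|J}^\lambda(y|J)\big)\quad\text{for all }y,\tag{2}$$
$$\beta_N^\lambda(u)=\big(\beta_{N/J}^\lambda(u'),\ \beta_{N|J}^\lambda(u'')\big)\quad\text{for }u\in U_J,\tag{3}$$
*where the maps on the right are those of the trees $T/J$ and $T|J$.*

*Proof.* If $\lambda_J=0$, only the sets $M$ not containing $J$ contribute, and the first assertion follows.

If $\lambda_J=1$, only the sets $M$ containing $J$ contribute. They correspond bijectively to the pairs $(M/J,M|J)$, and $w_\lambda(M)=w_\lambda(M/J)\,w_\lambda(M|J)$. It therefore suffices to prove the formulas for a single such $M$, one edge $e$ at a time.

Suppose that $e\notin E(J)$. Each of the sets $A^+,A^-,A^0$ contains $J$ or is disjoint from it. Their images in $I/J$ are the corresponding sets for $M/J$. Passing to the images changes neither their weights nor their boundary edges, and both formulas follow.

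Suppose that $e\in E(J)$. The three sets lie in $J$ and are those defined by $M|J$. This gives (2), and also (3) when $A^0=J$. If $A^0\ne J$, then $\partial A^0$ consists of a non-empty subset of $E(J)$ and a subset of $\partial J$. On $U_J$ the coordinates in $E(J)$ exceed those in $\partial J$. Hence
$$h_{A^0}(u)=h_{A^0}(u'')+h_J(u),$$
where $h_{A^0}(u'')$ is computed in $T|J$. Thus $u_e-h_{A^0}(u)=u''_e-h_{A^0}(u'')$, which is (3). ∎

**2.8. Theorem.** *There is a homotopy morphism of cooperads of pointed spaces*
$$\Phi:\mathrm{RT}_+\wedge\mathrm{Sph}\longrightarrow B$$
*such that each $\Phi_\emptyset$ is an $\mathfrak S_I$-equivalence. Consequently, there are weak equivalences of operads of spectra*
$$K(\mathrm{Perm})\ \xleftarrow{\ \sim\ }\ WK(\mathrm{Perm})\ \xrightarrow{\ \sim\ }\ s^{-1}\mathcal{RT}_{\mathbb S}.$$

*Proof.* If some member of $N$ is not connected in $T$, let $\Phi_N^\lambda(T,y)$ be the base point. Otherwise put
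$$\theta_N^\lambda=(\beta_N^\lambda)^{-1}\alpha_N^\lambda,\qquad\Phi_N^\lambda(T,y)=\Delta_N\,\psi_T\big(\theta_N^\lambda(y)\big).$$
By lemma 2.6 and the compactness of $[0,1]^N$, the map $(\lambda,y)\mapsto\theta_N^\lambda(y)$ is proper. So $\Phi_N$ extends continuously to $[0,1]^N_+\wedge\mathrm{Sph}(I)$. The construction is natural for bijections.

Let us check (H0). If some member of $N$ is not connected in $T$, both sides are the base point, by definition or by lemma 2.3. Otherwise (H0) follows from the first assertion of lemma 2.7 and from $\Delta_N=\Delta_J\Delta_{N\setminus\{J\}}$.

Let us check (H1). The members of $N$ are all connected in $T$ exactly when $J$ is connected and the members of $N/J$ and $N|J$ are connected in $T/J$ and $T|J$. If this fails, both sides are the base point. Otherwise put
$$u=\theta_N^\lambda(y),\qquad v=c_J^{-1}\big(\theta_{N/J}^\lambda(y/J),\ \theta_{N|J}^\lambda(y|J)\big).$$
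The left-hand side of (H1) is $\Delta_N\psi_T(u)$. Since $\Delta_N=(\Delta_{N/J}\wedge\Delta_{N|J})\Delta_J$, lemma 2.3 shows that the right-hand side is $\Delta_N\psi_T(v)$.

Consider the homeomorphism $\gamma=(\beta_{N/J}^\lambda\times\beta_{N|J}^\lambda)\,c_J$. By (2),
$$\beta_N^\lambda(u)=\alpha_N^\lambda(y)=\gamma(v).$$
By (3), the injective maps $\beta_N^\lambda$ and $\gamma$ agree on $U_J$. So if $u$ or $v$ lies in $U_J$, then $u=v$. If neither does, both sides of (H1) are the base point. This proves (H1).

Finally, on the summand of $T$, the map $\Phi_\emptyset$ is the composite of the homeomorphism $\alpha_\emptyset$, the $E(T)$-fold smash power of a pointed homotopy equivalence $\mathbb R^+\to[0,1]/\{0,1\}$, and $\varphi_T$. Hence $\Phi_\emptyset$ is an $\mathfrak S_I$-equivalence by theorem 1.7. The last assertion follows from 2.4. ∎

**2.9. A link with the theorems of Chapoton and Livernet.** Decompose $B$ into cells according to the decorated trees of 1.5. Its reduced cellular chains form the algebraic bar construction of Perm (see [Ch1]). By theorem 2.8, the cohomology of $B(I)$ is free and concentrated in the top degree $|I|-1$. This is the Koszulness of Perm, and hence of its quadratic dual $\mathcal{PL}$.

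Up to operadic suspension, the top cohomology of the bar construction is the quadratic dual operad [Gi-K], while the cohomology of $\mathrm{RT}_+\wedge\mathrm{Sph}$ is $\mathcal{RT}$. Thus $\Phi_\emptyset$ also induces an isomorphism $\mathcal{PL}\cong\mathcal{RT}$.

**2.10. Corollary.**

(i) *The derived Koszul dual of $s^{-1}\mathcal{RT}_{\mathbb S}$ is equivalent to the operad $\Sigma^\infty_+\mathrm{Perm}$.*

(ii) *The derived free $K(\mathrm{Perm})$-algebra on a spectrum $\Sigma X$ is equivalent to*
$$\Sigma\bigvee_T\big(X^{\wedge V(T)}\big)_{h\mathrm{Aut}(T)},$$
*where $T$ runs over the unlabelled rooted trees and $V(T)$ is the set of vertices of $T$.*

(iii) *The morphism $\mathcal Lie\to\mathcal{RT}$ given by the commutator lifts to a morphism $K(\mathrm{Com})\to s^{-1}\mathcal{RT}_{\mathbb S}$ from the spectral Lie operad, in the homotopy category of operads.*

*Proof.* For (i), use the equivalence $KK\mathcal O\simeq\mathcal O$, which holds for reduced operads whose terms are finite spectra [Ch2, §4].

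For (ii), note that $\mathrm{Sph}(I)$ is the sphere of the representation $\mathbb R^I/\mathbb R$, and that $\mathcal{RT}_{\mathbb S}(I)\simeq\Sigma^\infty_+\mathrm{RT}(I)$. Then decompose $\mathrm{RT}(I)$ into orbits.

For (iii), apply $K$ to the morphism $\mathrm{Perm}\to\mathrm{Com}$, whose quadratic dual is the commutator morphism. ∎

## 3. Koszulness for topological Perm-algebras

Over a field of characteristic zero, Koszulness provides each Perm-algebra with a free resolution generated by decorated rooted trees. We show that such a resolution exists before any linearization. In this section $A$ is an arbitrary topological Perm-algebra, for instance a discrete one.

**3.1. The algebra $\mathcal R(A)$.** Let $\mathcal R(A)$ be the quotient of the space
$$\coprod_T\ [0,1]^{E(T)}\times A^{V(T)}$$
of rooted trees with edge lengths and vertex labels by the following relations.

(a) Isomorphic decorated trees are identified.

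(b) An edge $i\to j$ of length 0 may be contracted, the new vertex being labelled $a_ja_i$.

(c) An edge $i\to j$ of length 1 may be replaced by an edge of length 1 from $i$ to the root.

The product $xy$ is obtained by joining the root of $y$ to the root of $x$ by an edge of length 1. It respects the relations and satisfies $(xy)z=(xz)y$. It is associative by (c).

Multiplying all the labels, with that of the root on the left, defines a morphism of Perm-algebras $\varepsilon:\mathcal R(A)\to A$. The trees with one vertex give a continuous section of $\varepsilon$.

Call a decorated tree *reduced* if it has no edge of length 0 and all its edges of length 1 end at the root.

**3.2. Lemma.** *Each point of $\mathcal R(A)$ has a reduced representative, unique up to isomorphism. As an abstract Perm-algebra, $\mathcal R(A)$ is free on the decorated trees whose lengths all lie in $(0,1)$.*

*Proof.* Contract each connected component of the edges of length 0. Label it by the product of its labels, with the label of its own root on the left. The order of the other factors is irrelevant in a Perm-algebra. Then move all the edges of length 1 to the root. The result is reduced, and it is unchanged if (b) or (c) is applied beforehand. This proves the first assertion.

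Cutting the edges of length 1 in a reduced tree gives a distinguished tree and a finite multiset of other trees, all with lengths in $(0,1)$. The free Perm-algebra on a set $X$ is the product of $X$ with the free commutative monoid on $X$, and the two multiplications agree. ∎

**3.3. Theorem.** *For every topological Perm-algebra $A$, the morphism $\varepsilon:\mathcal R(A)\to A$ is a strong deformation retraction of spaces, through a homotopy natural in $A$.*

*Proof.* Define the *type* of a tree as the pair formed by its number of vertices and its number of edges not ending at the root. In the lexicographic order, the types form a sequence. They filter $\mathcal R(A)$ as $A=\mathcal R_0\subset\mathcal R_1\subset\cdots$.

Let $Z(T)\subset[0,1]^{E(T)}$ be the union of all the facets $t_e=0$, and of the facets $t_e=1$ for which $e$ does not end at the root. A decorated tree fails to be reduced exactly when $t\in Z(T)$. On each of these facets, (b) or (c) gives a continuous map to decorated trees of smaller type. By lemma 3.2, $\mathcal R_k$ is therefore obtained from $\mathcal R_{k-1}$ by pushout along the inclusions
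$$\big(Z(T)\times A^{V(T)}\big)/\mathrm{Aut}(T)\ \subset\ \big([0,1]^{E(T)}\times A^{V(T)}\big)/\mathrm{Aut}(T),$$
where $T$ runs over the unlabelled trees of the $k$-th type.

For $k\ge1$, let $q\in\mathbb R^{E(T)}$ have coordinate 2 on the edges ending at the root, and $1/2$ on the others. This point is fixed by $\mathrm{Aut}(T)$. It lies outside the cube, since some edge ends at the root. It lies strictly on the inner side of the facets forming $Z(T)$, and strictly on the outer side of the other facets.

Moving away from $q$ along rays is thus an equivariant strong deformation retraction of the cube onto $Z(T)$. It induces a strong deformation retraction of $\mathcal R_k$ onto $\mathcal R_{k-1}$. As it does not affect the labels, it is natural in $A$ and preserves $\varepsilon$.

Perform the $k$-th deformation during the time interval $[2^{-k},2^{1-k}]$. The resulting homotopy is continuous on each $\mathcal R_k\times[0,1]$, hence on the colimit. It retracts $\mathcal R(A)$ onto $A$ and preserves $\varepsilon$, so it ends at $\varepsilon$. ∎

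For instance, let $A$ be free on a finite set $I$. The trees whose labels use each generator exactly once form a finite cubical complex of dimension $|I|-1$. Its faces contract or cut one edge, and its cellular chains form the two-sided Koszul complex $\mathrm{Perm}\circ\mathcal{RT}^*\circ\mathrm{Perm}$ in arity $I$. Theorem 3.3 retracts this cubical complex onto the set $\mathrm{Perm}(I)$, equivariantly for $\mathfrak S_I$.
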